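\documentclass[10pt,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Axisymmetric empty spaces without singularities: light propagation, orbits and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This study determines which stationary axisymmetric solutions of the vacuum Einstein equations can be free of singularities. No asymptotic condition is imposed, and ergoregions are allowed. If Weyl's coordinates are global, then either the solution is Minkowski space or the swirling universe, or some light ray meets unbounded curvature at a finite affine parameter. If the axis is disconnected, completeness of the light rays forces the solution to be the extreme Kerr throat. Up to covering, these three spaces are the only geodesically complete ones. Consequences for orbits and for vacuum substitutes of dark matter are also given.
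\end{abstract}
\maketitle

\section{Introduction}

Axial symmetry reduces the stationary Einstein equations to a problem on a surface, and it yields many empty spaces that have no visible source. Newtonian gravity has them too, since every harmonic polynomial is a potential that is regular at all points. Giardino \cite{Giardino} studied a relativistic field of this kind. With his normalization of the constants it reads
\begin{equation}\label{giardino}
ds^2=\frac1{v^2}\Big(-u\,dt^2+\frac{dz^2}{u}\Big)+\frac{dr^2}{v^4}+r^2d\phi^2,\qquad u=1+4C_2z^2,\quad v=1+C_2r^2,\quad C_2>0.
\end{equation}
He proposed it as a substitute for dark matter, observed that its curvature diverges as $r\to\infty$, and asked whether it is singular. This particular metric is one of the $B$-metrics, whose curvature singularity is known \cite{EK,PHG}. The general question behind it is which fields without sources can avoid a singularity.

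The best answer available is the extension of Lichnerowicz's theorem by Anderson \cite{Anderson}, see also \cite{CM}, in the form given by Chen \cite{Chen}: a geodesically complete vacuum space-time with an everywhere timelike Killing vector is flat. This needs no further symmetry, but it has two limitations. First, the proofs use spacelike geodesics, so they do not show that a particle or a light ray ever reaches a singularity. Second, ergoregions are excluded, and with them the statement is false. The swirling universe \cite{AMV,CHK} and the throat of the extreme Kerr black hole \cite{BH} are complete, stationary and axisymmetric, and they are not flat. The known uniqueness theorems for the throat prescribe its asymptotics \cite{AHMR} or the near-horizon form of the metric \cite{KL}.

In this article we address both limitations in axial symmetry. The main result is a singularity theorem that uses light rays only. It applies to every solution that is smooth on the whole Weyl half-plane, with no bound on its growth, and to every solution with a disconnected axis. Its only exceptions are Minkowski space and the two spaces just mentioned. From it we obtain the list of all geodesically complete solutions.

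Several ideas are borrowed. The use of Busemann functions comes from the splitting theorems for null lines \cite{Galloway} and for optical metrics \cite{BF}. The transfer of completeness between conformal metrics follows Fischer-Colbrie \cite{FC}, and a conformal metric of non-negative curvature is used for static fields in \cite{RP}. The central step here is to play a lower bound on the optical distance to infinity against an inequality that is invariant under inversion of the Weyl half-plane.

Section \ref{S2} defines the class of metrics and states the results. Section \ref{S3} proves the theorem on light rays, and Section \ref{S4} treats spacelike geodesics. Orbits are studied in Section \ref{S5}, the Newtonian limit in Section \ref{S6}, and Section \ref{S7} concludes.

\section{The metric\label{S2}}

Let $S$ be a connected three-manifold with a circle action generated by $\partial_\phi$. We suppose that the action is free except on a non-empty set of fixed points, the axis. The orbits form a surface $\Sigma$ whose boundary is the axis. An \emph{axisymmetric empty space} is a vacuum metric on $\mathbb R\times S$ of the standard form \cite{Stephani}
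\begin{equation}\label{metric}
ds^2=-N^2dt^2+R^2(d\phi-\omega\,dt)^2+q .
\end{equation}
Here $q$ is a metric on $\Sigma$, $q+R^2d\phi^2$ is a smooth Riemannian metric on $S$, and $N>0$ and $\omega$ are smooth invariant functions. The vector $\partial_t$ need not be timelike. On the double $\Sigma^d$ of $\Sigma$ across the axis, $q$, $N$ and $\omega$ are smooth and even, while $R$ is odd with $|\nabla R|_q=1$ on the axis. Completeness passes to coverings, so from now on $\Sigma$ is simply connected.

We define
\begin{equation}\label{twist}
\rho=NR,\qquad h=R^2q,\qquad X=R^2,\qquad dY=\frac{R^3}{N}*d\omega .
\end{equation}
The twist potential $Y$ equals a constant $Y_0$ on each component of the axis, and $(Y-Y_0)/X^2$ is smooth and even near it. The pair $\Phi=(X,Y)$ is a map into the hyperbolic plane with metric $k=(dX^2+dY^2)/4X^2$. The vacuum equations state that $\Phi$ is a wave map on the three-metric $-\rho^2dt^2+h$, and that this metric has Ricci tensor $2\Phi^*k$ \cite{Geroch,Weinstein}. In terms of $h$ and its Gauss curvature $K$, off the axis,
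\begin{eqnarray}
&&\Delta\rho=0,\qquad \mathrm{div}(\rho\nabla\Phi)=0,\label{E1}\\
&&K=|\nabla\Phi|^2,\qquad \nabla^2\rho=\rho\,\big(|\nabla\Phi|^2h-2\Phi^*k\big).\label{E2}
\end{eqnarray}
The second equation in (\ref{E1}) is the covariant harmonic map equation. By the maximum principle for $\rho$, the surface $\Sigma$ is not compact, so each component of the axis is a line.

Let $z$ be a harmonic conjugate of $\rho$. We say that \emph{Weyl's coordinates are global} if $\zeta=\rho+iz$ is a diffeomorphism of $\Sigma$ onto the half-plane $\rho\ge0$. These are the solutions with no rod, ring or other source at any finite value of $\zeta$.

The exceptional spaces are the swirling universe,
\begin{equation}\label{swirl}
ds^2=F\big(-dt^2+d\rho^2+dz^2\big)+\frac{\rho^2}{F}\big(d\phi+4jz\,dt\big)^2,\qquad F=1+j^2\rho^4,
\end{equation}
which is Minkowski space for $j=0$, and the extreme Kerr throat in global coordinates,
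\begin{equation}\label{throat}
ds^2=J(1+\cos^2\vartheta)\Big[-(1+\lambda^2)dt^2+\frac{d\lambda^2}{1+\lambda^2}+d\vartheta^2\Big]+\frac{4J\sin^2\vartheta}{1+\cos^2\vartheta}\big(d\phi+\lambda\,dt\big)^2,\qquad J>0.
\end{equation}

\begin{theorem}\label{T1}
Consider a simply connected axisymmetric empty space.

(a) If the axis is disconnected, then either the space is (\ref{throat}), or it has an incomplete null geodesic.

(b) If Weyl's coordinates are global, then either the space is (\ref{swirl}), or it has an incomplete null geodesic along which the curvature is unbounded in a parallel frame.

In both cases the incomplete geodesic can be taken with zero angular momentum.
\end{theorem}

\begin{theorem}\label{T2}
An axisymmetric empty space is geodesically complete if and only if its universal cover is Minkowski space, a swirling universe or an extreme Kerr throat.
\end{theorem}

\section{Light propagation\label{S3}}

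Null geodesics with zero angular momentum project onto the geodesics of the optical metric
\begin{equation}
\hat q=q/N^2=h/\rho^2
\end{equation}
on $\Sigma^d$. If $\tau$ is the optical arc length, then $s=\int N^2d\tau$ is an affine parameter. Until the last paragraph of this section we assume that all these null geodesics are complete. The optical metric itself may be incomplete, as it is for (\ref{throat}).

\subsection{Focusing}

Put $\mathcal Lf=\rho^{-1}\mathrm{div}(\rho\nabla f)$, computed with $\hat q$. Up to a positive factor, this is the smooth elliptic operator $\mathrm{div}(N\nabla f)$ of $S$.

Let $f$ be smooth with $|\nabla f|_{\hat q}=1$ in a region off the axis. Its gradient lines are optical geodesics. If $A$ is the $h$-length element of its level curves and a prime denotes $d/ds$, then $\mathcal Lf=N^2\theta$ with $\theta=A'/A$. In the three-metric $-\rho^2dt^2+h$ these rays have the affine parameter $s_*=\int R^2ds$, and Raychaudhuri's equation reads $d^2A/ds_*^2=-2|d\Phi/ds_*|^2A$. Returning to $s$, we obtain
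\begin{equation}\label{ray}
\theta'=-\theta^2+2\theta\frac{R'}{R}-2|\Phi'|^2=-\frac{\theta^2}{2}-2\Big(\frac{R'}R-\frac\theta2\Big)^2-\frac{Y'^2}{2X^2}.
\end{equation}

Let $d$ be the optical distance on $\Sigma$. Let $F_n$ be non-empty closed sets which eventually miss every compact set, and let $c_n$ be constants. We call a finite, locally uniform limit $b$ of the functions $d(\cdot,F_n)-c_n$ a \emph{ray function}. It is 1-Lipschitz.

\begin{lemma}\label{L1}
Every ray function satisfies $\mathcal Lb\le0$ weakly on all of $S$.
\end{lemma}

\emph{Proof.} On a small closed ball of radius $\epsilon$ about a point $x$, and for large $n$, the value of $d(\cdot,F_n)$ at $x$ exceeds its minimum over the bounding sphere by exactly $\epsilon$. The same then holds for $b$. Joining such radii, we obtain an inextendible unit speed curve $\sigma$ from $x$ with $b(\sigma(\tau))=b(x)-\tau$. This curve is minimizing, so it is a geodesic without conjugate points. If $x$ is off the axis, then $\sigma$ never meets the axis, which is totally geodesic.

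Fix $\tau$, and let $f$ be the radial coordinate of the exponential map at $\sigma(\tau)$, which is smooth near $x$. We have $b\le b(\sigma(\tau))+f$, with equality at $x$. By (\ref{ray}), $\theta'\le-\theta^2/2$, and therefore $\mathcal Lf(x)\le2N(x)^2/s(\tau)$, where $s(\tau)$ is the affine length of $\sigma$ from $x$ to $\sigma(\tau)$. By completeness, $s(\tau)\to\infty$ at the end of $\sigma$. So $\mathcal Lb\le0$ off the axis in the sense of barriers \cite{Calabi}, and hence weakly. Finally, $b$ is Lipschitz, so cutting a test function off in $\rho<\epsilon$ produces an error $O(\epsilon)$. The weak inequality therefore holds across the axis. $\Box$

\subsection{Disconnected axis}

An arc joining two components of the axis separates $\Sigma$ into two non-compact parts $\Sigma^\pm$. Exhaust $\Sigma$ by compact sets $K_n$ that contain the arc in their interior. Let $F_n^\pm$ be the closure of $\Sigma^\pm\setminus K_n$, and put $m_n=d(F_n^+,F_n^-)$. The sum $d(\cdot,F_n^+)+d(\cdot,F_n^-)$ is at least $m_n$ everywhere. Every curve from $F_n^+$ to $F_n^-$ crosses the arc, so the sum is at most $m_n+1/n$ at some point $x_n$ of the arc.

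We subtract the values at $x_n$ and pass to a subsequence. This gives two ray functions with $b^++b^-\ge0$, and with equality at one point. By Lemma \ref{L1} and the strong minimum principle, $b^++b^-\equiv0$. Hence $b=b^+$ is smooth on $S$, with $\mathcal Lb=0$ and $|\nabla b|_{\hat q}=1$. Along its gradient lines $\theta=0$, and (\ref{ray}) shows that $\Phi$ is constant on them.

The form $\rho*db$ is closed, so it equals $dy$ for some function $y$. Off the axis $(b,y)$ are local coordinates, with
\begin{equation}
h=\rho^2db^2+dy^2,\qquad \Phi=\Phi(y).
\end{equation}
The mixed component of (\ref{E2}) is $(\ln\rho)_{by}=0$. Thus $\rho^2=VP$, where $V$ depends only on $b$ and $P$ only on $y$. Define $\lambda$ by $d\lambda=V\,db$. Equations (\ref{E1}) and the $yy$ component of (\ref{E2}) become
\begin{equation}\label{sep}
V_{\lambda\lambda}=-P_{yy}=2\varepsilon,\qquad \nabla_y(P\,\Phi_y)=0,\qquad |\Phi_y|^2=\frac{P_y^2-2PP_{yy}}{4P^2},
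\end{equation}
with $\varepsilon$ constant. Since the interior of $\Sigma$ is simply connected, $V$, $P$ and $\lambda$ are defined on all of it. So $V(\lambda)$ and $P(y)$ are fixed polynomials of degree at most two, and $\Phi(y)$ traces a fixed geodesic.

On each gradient line, $d\lambda/ds=V/N^2=X/P$ is constant. By completeness, $\lambda$ takes all real values on it. Hence $V>0$ on $\mathbb R$, and $(\lambda,y)$ identifies the interior of $\Sigma$ with the product of $\mathbb R$ and an interval. Both $\lambda$ and $V$ are functions of $b$, and $\nabla b$ is tangent to the axis and non-zero there. So they extend to the axis, whose components are also gradient lines with constant $d\lambda/ds>0$. It follows that $\Sigma$ is the product of $\mathbb R$ and the curve $\lambda=0$. The axis is disconnected, so this curve is a closed segment, and $P=X=0$ at both of its ends.

Consequently $\varepsilon>0$. After moving a constant factor between $V$ and $P$ and shifting the coordinates, we have $P=a^2-y^2$ and $V=\lambda^2+\lambda_0^2$, with $a,\lambda_0>0$. Then (\ref{sep}) gives $|\Phi_y|=a/(a^2-y^2)$. A geodesic with $X\to0$ at both ends is a semicircle, so
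\begin{equation}
X=\frac{r_0}{\cosh w},\qquad Y=\pm r_0\tanh w+\mathrm{const},\qquad w=2\,\mathrm{artanh}\frac ya+w_0 .
\end{equation}
Regularity of the axis requires $|\nabla R|_q=|X_y|/2=1$ at $y=\pm a$, that is, $r_0e^{\mp w_0}=2a$. Therefore $w_0=0$, $r_0=2a$ and
\begin{equation}
X=2a\,\frac{a^2-y^2}{a^2+y^2},\qquad N^2=\frac{a^2+y^2}{2a}\,V,\qquad q=\frac{a^2+y^2}{2a}\,\frac{d\lambda^2}V+\frac{dy^2}X .
\end{equation}
From (\ref{twist}), $\omega_y=0$ and $|\omega_\lambda|=P|Y_y|/X^2=1$. Put $a=2J$ and $y=a\cos\vartheta$, rescale $\lambda$ and $t$ by constants, and remove the constant in $\omega$ by a uniform rotation. The result is (\ref{throat}), which proves Theorem \ref{T1}(a).

\subsection{Global Weyl coordinates}

Now $S$ is $\mathbb R^3$ with cylindrical coordinates $(\rho,z,\phi)$, and $\mathcal L$ is proportional to its flat Laplacian $\Delta_3$. In this subsection $\nabla$, $\mathrm{div}$ and $\Delta$ refer to the flat half-plane. We set $Y=0$ on the axis and write
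\begin{equation}
\hat q=e^{2\psi}|d\zeta|^2,\qquad h=e^{2\nu}|d\zeta|^2,\qquad \nu=\psi+\ln\rho,
\end{equation}
where $\psi$ is smooth on $\mathbb R^3$. Equations (\ref{E2}) become
\begin{equation}\label{nu}
\nu_\rho=\rho\big(|\Phi_\rho|^2-|\Phi_z|^2\big),\qquad \nu_z=2\rho\,\langle\Phi_\rho,\Phi_z\rangle,\qquad \Delta\nu=-|\nabla\Phi|^2 .
\end{equation}
They have two consequences:
\begin{equation}\label{two}
\Delta_3\psi=-2|\Phi_z|^2,\qquad\qquad \Delta\nu\le-\frac{|\nabla\nu|}{\rho}.
\end{equation}
The inequality follows from $\langle\Phi_\rho,\Phi_z\rangle^2\le|\Phi_\rho|^2|\Phi_z|^2$. We shall use it to bound $-\psi$ from above, and then use the identity to show that $\Phi_z=0$.

\begin{lemma}\label{L2}
The metric $(1+|\zeta|)^2\hat q$ is complete.
\end{lemma}

\emph{Proof.} Let $D$ be the optical distance to infinity, that is, the increasing limit of $d(\cdot,\{|\zeta|\ge n\})$. If $D=\infty$, then $\hat q$ is already complete. Otherwise $D$ is a positive ray function, so by Lemma \ref{L1} it is superharmonic on $\mathbb R^3$. Comparison with $1/|\zeta|$ outside the unit ball gives $D\ge c/(1+|\zeta|)$ for some $c>0$. Along a divergent curve of finite optical length $\tau_0$ we have $D\le\tau_0-\tau$. Hence $1+|\zeta|\ge c/(\tau_0-\tau)$, which is not integrable. $\Box$

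\begin{lemma}\label{L3}
There is a constant $M$ such that $-\psi\le M+4\ln|\zeta|-\ln\rho$ for $|\zeta|\ge1$.
\end{lemma}

\emph{Proof.} Let $p=\mathrm{Re}(1/\zeta)=\rho/|\zeta|^2$ be the radius obtained by inverting the half-plane. It is harmonic, and $|\nabla p|=p/\rho$. The inequality in (\ref{two}) gives
\begin{equation}
\mathrm{div}(p\nabla\nu)\le p\,\Delta\nu+\frac p\rho|\nabla\nu|\le0,
\end{equation}
while $\mathrm{div}(p\nabla\ln p)=\Delta p=0$. So the function
\begin{equation}\label{W}
W=-\nu+2\ln p-M=-\psi+\ln\rho-4\ln|\zeta|-M
\end{equation}
satisfies $\mathrm{div}(p\nabla W)\ge0$. In the region $|\zeta|\ge1$ it tends to $-\infty$ at the axis. Choose $M$ so that $W<0$ on $|\zeta|=1$, and let $\mathcal T=\{|\zeta|>1,\ W>0\}$. The closure of $\mathcal T$ meets neither the axis nor the unit semicircle.

Let $\delta$ be the distance from a fixed point in the metric of Lemma \ref{L2}. Then $\eta=\max(1-\delta/n,0)$ has compact support, and $|\nabla\eta|\le(1+|\zeta|)e^\psi/n$. We multiply $\mathrm{div}(p\nabla W)\ge0$ by $(e^W-1)\eta^2$ and integrate by parts over $\mathcal T$ with the measure $d\rho\,dz$. The Cauchy--Schwarz inequality gives
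\begin{equation}\label{cacc}
\int_{\mathcal T}p\,e^W|\nabla W|^2\eta^2\le4\int_{\mathcal T}p\,e^W|\nabla\eta|^2\le\frac4{n^2}\int_{\mathcal T}p\,(1+|\zeta|)^2e^{W+2\psi}.
\end{equation}
By (\ref{W}), $e^\psi=e^{-W-M}\rho\,|\zeta|^{-4}$. On $\mathcal T$ the last integrand is therefore at most $4e^{-2M}|\zeta|^{-5}$, which is integrable. Letting $n\to\infty$, we find $\nabla W=0$ on $\mathcal T$. Since $W=0$ on its boundary, $\mathcal T$ is empty. $\Box$

The mean of $\ln\rho$ over the sphere $|\zeta|=r$ of $\mathbb R^3$ is $\ln r$ plus a constant. By Lemma \ref{L3}, the spherical mean of $-\psi$ is at most $3\ln r+C$.

On the other hand, $\Phi$ is a harmonic map from $\mathbb R^3$ minus the axis into a space of negative curvature, and $\Phi_z$ is a Jacobi field along it. Bochner's formula gives $\Delta_3|\Phi_z|^2\ge0$. This also holds on the axis, because $X_z/X=-2N_z/N$ and $Y_z/X$ are smooth there. If $\Phi_z$ were not identically zero, the spherical means of $|\Phi_z|^2$ would be bounded below by a positive constant for large $r$. By the identity in (\ref{two}), the mean of $-\psi$ would then grow at least like $r^2$. This contradiction proves that $\Phi_z=0$.

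In particular $N$ is constant on the axis, and we rescale $t$ so that it equals $1$ there. By (\ref{E1}), $\Phi$ is a geodesic with affine parameter $\ln\rho$. Near the axis $X\sim\rho^2$ and $Y=O(\rho^4)$, so this geodesic has unit speed and ends at $X=Y=0$. The isometry $X+iY\mapsto1/(X+iY)$ sends that end to infinity, and therefore
\begin{equation}
\frac1{X+iY}=\frac1{\rho^2}-ij,\qquad\mbox{so that}\qquad X=\frac{\rho^2}F,\quad Y=\frac{j\rho^4}F,\quad N^2=F,
\end{equation}
for a real constant $j$. By (\ref{nu}), $\psi$ is constant, and regularity of the axis makes it zero. Finally (\ref{twist}) gives $d\omega=\pm4j\,dz$, and the metric is (\ref{swirl}).

We now drop the assumption of completeness. We have shown that any other solution with global Weyl coordinates has an inextendible null geodesic, with zero angular momentum, on a finite interval $[0,s_0)$. Suppose that the curvature were bounded in a parallel frame along it. The Killing vectors $\xi_1=\partial_t$ and $\xi_2=\partial_\phi$ obey the linear transport equation $\nabla\nabla\xi=\mathrm{Riem}\cdot\xi$, so they and their first derivatives would be bounded in that frame. Regarding them as one-forms, we have
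\begin{equation}
\rho^2=(\xi_1\cdot\xi_2)^2-\xi_1^2\,\xi_2^2,\qquad \xi_1\wedge d\xi_2-\xi_2\wedge d\xi_1=2\rho\,d\rho\wedge dt\wedge d\phi,
\end{equation}
and the Hodge dual of the last form is $\pm2\,dz$. Hence $\rho$ and $dz/ds$ would be bounded, and the projected geodesic would stay in a compact set. There $N$ is bounded below, so the optical length would be finite and the geodesic would extend. This completes the proof of Theorem \ref{T1}.

\section{Spacelike geodesics\label{S4}}

To pass from Theorem \ref{T1} to Theorem \ref{T2}, we must recover Weyl's coordinates when the axis is connected. The surface $t=0$, $\phi\in\{0,\pi\}$ is fixed by the isometry $(t,\phi)\mapsto(-t,-\phi)$, so it is totally geodesic. If the space-time is geodesically complete, then $(\Sigma^d,q)$ is complete.

\begin{lemma}\label{L4}
If the axis is connected and $(\Sigma^d,q)$ is complete, then Weyl's coordinates are global.
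\end{lemma}

\emph{Proof.} Here $\Sigma^d$ is diffeomorphic to the plane. We construct on it a complete conformal metric of non-negative curvature. Set $Y=0$ on the axis and define
\begin{equation}
\chi=\sqrt{1+Y^2/X^2},\qquad B=\ln(\chi R),\qquad U=\ln(N/\chi),\qquad \Omega=\tfrac12e^{2B}\,d\,\mathrm{Im}\frac1{X+iY},\qquad \bar q=q/\chi^2 .
\end{equation}
The objects $\chi$, $U$, $\Omega$ and $\bar q$ are smooth on $\Sigma^d$. Since $\mathrm{Re}\,(X+iY)^{-1}=e^{-2B}$, we have $\Phi^*k=dB^2+\Omega^2$. Also $\ln\rho=B+U$ and $h=e^{2B}\bar q$. Put $T=|\Omega|^2$. In the metric $\bar q$, equations (\ref{E1}) and (\ref{E2}) give
\begin{eqnarray}
&&\Delta B=2T-\nabla\ln\rho\cdot\nabla B,\qquad \Delta U=-2T-\nabla\ln\rho\cdot\nabla U,\qquad \bar K=3T-\nabla B\cdot\nabla U,\label{bar1}\\
&&\rho''/\rho=2B'U'+T-\nabla B\cdot\nabla U-2\,\Omega(e)^2 .\label{bar2}
\end{eqnarray}
In this proof, primes denote derivatives along a geodesic with unit tangent $e$.

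We first show that $\bar q$ is complete. If it is not, there is a shortest divergent curve from a point off the axis. It is a minimizing geodesic of finite length. It does not cross the axis, because reflecting its tail would produce a shortest divergent curve with a corner. Beyond the initial point it carries a positive normal Jacobi field $Z$, with $Z''=-\bar KZ$. For $\theta=(\ln\rho Z)'=B'+U'+Z'/Z$, equations (\ref{bar1}) and (\ref{bar2}) yield
\begin{equation}\label{ric}
\theta'=-B'^2-U'^2-(Z'/Z)^2-2T-2\,\Omega(e)^2 .
\end{equation}
Let $x$ be the remaining length and $\partial=d/d\ln(1/x)$, and put $\Theta=x\theta$, $\beta=xB'$ and $\gamma=x\,\Omega(e)$. Since $\theta'\le-\theta^2/3$ and $\theta$ is finite for $x>0$, we have $\Theta\ge-3$. Moreover, (\ref{ric}) gives
\begin{equation}
\partial\Theta\le-\Theta-\tfrac12(\Theta-\beta)^2-\beta^2-4\gamma^2\le\tfrac12-\big(\beta+\beta^2+4\gamma^2\big).
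\end{equation}
Next, $\ln\chi=B-\ln R$ and $|(\ln R)'|\le|\Phi'|\le|B'|+|\Omega(e)|$. Hence
\begin{equation}
\partial\ln\chi\le\beta+|\beta|+|\gamma|\le\tfrac14+\tfrac1{16}+\big(\beta+\beta^2+4\gamma^2\big).
\end{equation}
Adding the two inequalities gives $\partial(\Theta+\ln\chi)\le13/16$, so that $\chi\le Cx^{-13/16}$ near the end. The curve then has finite $q$-length, which is a contradiction.

We next consider $\tilde q=e^{2U}\bar q$. By (\ref{bar1}), its curvature is $\tilde K=|\nabla U|^2+5|\Omega|^2$, with norms taken in $\tilde q$, and by continuity this holds on all of $\Sigma^d$. Suppose that $\tilde q$ is incomplete. Take a shortest divergent $\tilde q$-geodesic, and define $Z$, $x$ and $\partial$ along it as before. This time put $\Theta=xZ'/Z$ and $\alpha=xU'$. Then $\Theta\ge-1$ and
\begin{equation}
\partial\Theta\le-\Theta-\Theta^2-\alpha^2\le\tfrac14-\alpha^2,\qquad -\partial U\le|\alpha|\le\tfrac14+\alpha^2 .
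\end{equation}
Thus $e^{-U}\le Cx^{-1/2}$, and the curve has finite $\bar q$-length, which is again impossible.

A complete metric of non-negative curvature on the plane is conformal to $\mathbb C$ \cite{Huber}. The reflection of $\Sigma^d$ is then the reflection in a straight line, and $\Sigma$ is conformally a half-plane. A positive harmonic function on a half-plane which vanishes on its edge is linear. So $\zeta$ is a diffeomorphism onto $\rho\ge0$. $\Box$

Lemma \ref{L4} and Theorem \ref{T1} prove the ``only if'' part of Theorem \ref{T2}.

\section{Orbital motion\label{S5}}

The metrics (\ref{giardino}), (\ref{swirl}) and (\ref{throat}) all have the form of the non-expanding type $D$ family \cite{PHG},
\begin{equation}
ds^2=G(y)\Big(-V(\lambda)\,dt^2+\frac{d\lambda^2}{V(\lambda)}\Big)+\frac{dy^2}{X(y)}+X(y)\big(d\phi+\kappa\lambda\,dt\big)^2,
\end{equation}
with $\kappa$ constant and $V\ge1$ of degree at most two. The Hamilton--Jacobi equation separates. Let $\ell=p_\phi$, and let $-\mu^2$ be the squared norm of the tangent vector. With a separation constant $Q$, the geodesics obey
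\begin{equation}\label{geo}
GV\dot t=\kappa\ell\lambda-p_t,\qquad G^2\dot\lambda^2=(p_t-\kappa\ell\lambda)^2-QV,\qquad \frac{\dot y^2+\ell^2}{X}=\frac QG-\mu^2 .
\end{equation}

For (\ref{swirl}) and (\ref{throat}), $G$ is bounded below by a positive constant and the surface $dy^2/X+Xd\phi^2$ is complete. So $\lambda$ grows at most exponentially, and $\dot t$ and the speed on that surface are bounded on finite affine intervals. These spaces are therefore geodesically complete, as is known, and the proof of Theorem \ref{T2} is finished.

In (\ref{swirl}) we have $\lambda=z$ and $V=1$, and a causal geodesic with $\ell\ne0$ has $Q>0$. If $j\neq0$, the second equation in (\ref{geo}) allows at most one turning point in $z$, which is simple, and the orbit is unbounded. For $j=0$ it is a straight line. Theorem \ref{T1}(b) then has a consequence for dark matter. \emph{If a solution with global Weyl coordinates holds a single particle with non-zero angular momentum in a bounded orbit, then some light ray in it ends at a curvature singularity.}

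For the metric (\ref{giardino}), the last equation in (\ref{geo}) is
\begin{equation}
\dot r^2=v^4\Big(Qv^2-\mu^2-\frac{\ell^2}{r^2}\Big).
\end{equation}
Timelike geodesics have $Q>0$, and then the bracket increases strictly with $r$. Every timelike geodesic not contained in the axis reaches $r=\infty$ in finite proper time, to the future or to the past. The same holds in affine parameter for the light rays with $Q>0$. So this metric is singular, and it has no closed orbits off the axis, contrary to what was argued in \cite{Giardino}.

\section{The Newtonian limit\label{S6}}

Every axisymmetric harmonic function $U$ on $\mathbb R^3$ generates a static Weyl metric with $N=e^U$, with a regular axis and global Weyl coordinates. In Newtonian theory $U$ is a regular field whose sources have been removed to infinity. It may be uniform, purely tidal, or of arbitrarily fast growth.

In this case $Y=0$, so the only exception in Theorem \ref{T1}(b) is $j=0$, where $N$ is constant. Hence every non-constant $U$, however weak it is in a given bounded region, produces a curvature singularity which light reaches at a finite affine parameter. The theorems of \cite{Anderson,Chen} give only geodesic incompleteness of unspecified causal type for these metrics. In the relativistic theory, the sources cannot be placed beyond the reach of every light ray.

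\section{Conclusion\label{S7}}

The divergence found in the metric (\ref{giardino}) is an instance of a general rule. Up to covering, the only geodesically complete stationary axisymmetric empty spaces are Minkowski space, the swirling universe and the extreme Kerr throat. When Weyl's coordinates are global, or when the axis is disconnected, every other solution is already incomplete for light. Null completeness cannot be replaced by timelike completeness in Theorem \ref{T1}(a), as the Schwarzschild metric of negative mass shows.

One case is not settled by light rays alone. If the axis is connected and Weyl's coordinates are not global, Lemma \ref{L4} gives an incomplete spacelike geodesic, but we have not proved that there is always an incomplete null one. Whether null completeness suffices in Anderson's theorem without axial symmetry is also left open.

\end{document}
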